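\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\title{On planar point sets with rational angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set in the plane is \emph{rational-angled} if every angle formed by three of its points is a rational multiple of $\pi$.
The rational-angled sets of four points are known from the work of Bol and of Poonen and Rubinstein on the diagonals of regular polygons.
Describing larger ones is equivalent to an open problem on skew lines in $\mathbb{P}^3$.
We solve this problem for all sets of at least $628$ points.
Such a set either consists of vertices of a regular polygon and possibly its center, or it lies on a line apart from one point or one pair of mirror images.
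We also show that, up to similarity, only finitely many other rational-angled sets have at least $160$ points.
\end{abstract}

\section{Introduction}

We identify the plane with $\mathbb{C}$ and call an angle \emph{rational} if it is a rational multiple of $\pi$.
If it equals $k\pi/N$ with $\gcd(k,N)=1$ and $N\geq 1$, then $N$ is its \emph{denominator}.
A finite set $P\subset\mathbb{C}$ is \emph{rational-angled} if the angle $\angle pqr$ is rational for all distinct $p,q,r\in P$.
Equivalently, after a rotation, $(p-q)/(\bar p-\bar q)$ is a root of unity for all distinct $p,q\in P$.

Rational-angled sets of four points are the \emph{adventitious quadrangles}, which go back to a puzzle of Langley~\cite{langley}; see Rigby~\cite{rigby}.
They correspond to triples of concurrent diagonals in regular polygons.
These triples were studied by Bol~\cite{bol} and classified by Poonen and Rubinstein~\cite{pr}, who built on the work of Conway and Jones~\cite{cj} on vanishing sums of roots of unity.
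Related methods were used by Kedlaya, Kolpakov, Poonen, and Rubinstein~\cite{kkpr} for vectors in $\mathbb{R}^3$ that form rational angles, and by Dvornicich, Veneziano, and Zannier~\cite{dvz} for rational angles in plane lattices.

Larger sets appear in the study of finite subsets of $\mathbb{P}^3$ whose general projection is a complete intersection.
There, one attaches a group to a configuration of skew lines.
The configurations with two transversals and a finite group are described by the solutions of the following problem, which a recent survey lists as open.

\begin{problem}[{\cite[Problem~8.6]{survey}}]
\label{prob-main}
Determine all $a_0,\dots,a_r,d_0,\dots,d_r\in\mathbb{C}$ for which every quotient $(a_i-a_j)/(d_i-d_j)$ with $i\neq j$ is a root of unity.
\end{problem}

As we will see, the nontrivial solutions of Problem~\ref{prob-main} correspond exactly to the non-collinear rational-angled sets.

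\section{Our results}

There are two easy ways to build large rational-angled sets.
We call a finite set \emph{standard} if it is contained in a set of one of the following forms:
\begin{enumerate}[(a)]
\item the vertices of a regular polygon together with its center,
\item a set $Y\cup\{p,p'\}$, where $Y$ lies on a line $L$, the points $p,p'\notin L$ are mirror images in $L$, and the line through $p$ and $y$ makes a rational angle with $L$ for every $y\in Y$, or
\item a line.
\end{enumerate}
Every standard set is rational-angled.
Our main result says that there are no other large examples.

\begin{theorem}
\label{thm-main}
Every rational-angled set of at least $628$ points is standard.
\end{theorem}

This solves Problem~\ref{prob-main} for every $r\geq 627$.

\begin{corollary}
\label{cor-problem}
Let $r\geq 627$, let $a_0,\dots,a_r\in\mathbb{C}$ be distinct, and let $d_0,\dots,d_r\in\mathbb{C}$.
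These numbers solve Problem~\ref{prob-main} if and only if there are $u,c\in\mathbb{C}$ such that one of the following holds:
\begin{enumerate}[(i)]
\item $u$ is a root of unity and $d_i=ua_i+c$ for every $i$;
\item $\{a_0,\dots,a_r\}$ is standard, $u(\bar a_0-\bar a_1)/(a_0-a_1)$ is a root of unity, and $d_i=u\bar a_i+c$ for every $i$.
\end{enumerate}
\end{corollary}

If we allow finitely many exceptions, then far fewer points suffice.

\begin{theorem}
\label{thm-finite}
In a non-standard rational-angled set of at least $160$ points, every angle has denominator at most $210$.
Consequently, there are only finitely many such sets up to similarity.
\end{theorem}

Some lower bound on the number of points is needed in both theorems.

\begin{theorem}
\label{thm-examples}
There is a non-standard rational-angled set of $17$ points, and there are infinitely many pairwise non-similar ones of $13$ points.
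\end{theorem}

The proofs take place on the Riemann sphere, where the problem is invariant under M\"obius transformations.
We choose four points that form the smallest angle of the whole set.
If this angle is small enough, then it rules out all sporadic solutions in the classification of Poonen and Rubinstein and leaves few positions for a fifth point.
A sufficiently small angle is supplied by the weak Dirac theorem in the proof of Theorem~\ref{thm-main} and by a Galois conjugation in the proof of Theorem~\ref{thm-finite}.

\paragraph{Open problems}

We do not classify the rational-angled sets with fewer than $628$ points, so Problem~\ref{prob-main} remains open in this range.
By Theorem~\ref{thm-examples}, the best possible threshold lies between $18$ and $628$ in Theorem~\ref{thm-main}, and between $14$ and $160$ in Theorem~\ref{thm-finite}.
It would be interesting to determine both values.

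\section{Proof of Theorem~\ref{thm-main}}

Let $\widehat{\mathbb{C}}=\mathbb{C}\cup\{\infty\}$.
From now on, a line together with $\infty$ also counts as a circle.
Two points are \emph{mirror images} in a circle if the inversion in this circle exchanges them.

We call a finite set $X\subset\widehat{\mathbb{C}}$ \emph{rational} if the cross-ratio of any four of its points has a rational argument.
This property is invariant under M\"obius transformations.
A set $P\subset\mathbb{C}$ is rational-angled if and only if $P\cup\{\infty\}$ is rational.
Indeed, the cross-ratios that involve $\infty$ are the quotients $(p-q)/(r-q)$, and every other cross-ratio is a product of two such quotients.

We first deal with sets that have many points on a circle.
For this, we use the following result of Beukers and Smyth.

\begin{theorem}[\cite{bs}]
\label{thm-bs}
Let $f\in\mathbb{C}[x^{\pm1},y^{\pm1}]$ have a Newton polygon of area $V$.
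Suppose that $f$ has no factor $x^iy^j-\omega$, where $(i,j)\neq(0,0)$ and $\omega$ is a root of unity.
Then $f$ vanishes at no more than $22V$ pairs of roots of unity.
\end{theorem}

\begin{lemma}
\label{lem-circle}
If $P$ is rational-angled and some circle contains at least $23$ points of $P\cup\{\infty\}$, then $P$ is standard.
\end{lemma}

\begin{proof}
Let $X=P\cup\{\infty\}$ and let $\Gamma$ be the circle.
If $X\subset\Gamma$, then $P$ is collinear and thus standard.
Otherwise, we apply a M\"obius transformation that sends a point of $X\setminus\Gamma$ to $\infty$, maps $\Gamma$ to the unit circle, and sends a point of $X\cap\Gamma$ to $1$.
The finite points of the image $X'$ of $X$ form a rational-angled set.

Let $Z$ be the set of points of $X'$ on the unit circle.
By the inscribed angle theorem, $Z$ consists of roots of unity.
For distinct $z,z'\in Z$, we have $(z-z')/(\bar z-\bar z')=-zz'$, which is a root of unity.
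Hence $(p-q)/(\bar p-\bar q)$ is a root of unity for all distinct finite points $p,q\in X'$.

Suppose that there is a point $w\in X'\setminus(Z\cup\{0,\infty\})$.
For each $z\in Z$, the number
\[y=\frac{w-z}{1-\bar wz}=-\frac1z\cdot\frac{z-w}{\bar z-\bar w}\]
is a root of unity, and $(z,y)$ is a zero of
\[f(x,y)=\bar wxy-x-y+w.\]
Since $w\neq0$, the polynomial $f$ has four terms and its Newton polygon is the unit square.
Since $|w|\neq1$, it is irreducible, so it has no binomial factor.
Theorem~\ref{thm-bs} now gives $|Z|\leq22$, a contradiction.

Thus $X\setminus\Gamma$ is a single point or a pair of mirror images in $\Gamma$.
If $\Gamma$ is a line, then $P$ is as in~(b).
Otherwise, $\infty\in X\setminus\Gamma$, so the only point of $P$ that can lie off $\Gamma$ is the center of $\Gamma$.
The inscribed angle theorem then shows that $P$ is as in~(a).
\end{proof}

In the rest of this section, we measure angles in units of $\pi$.
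A \emph{quadruple} is a set of four points of $\widehat{\mathbb{C}}$ that do not lie on a circle.
For a quadruple $\{p,q,r,s\}$, we put
\[\angle(pq\,|\,rs)=\frac1\pi\left|\arg\frac{(r-q)(s-p)}{(s-q)(r-p)}\right|,\]
where the argument is taken in $(-\pi,\pi)$.
This number depends only on the partition into the pairs $\{p,q\}$ and $\{r,s\}$, and it is invariant under M\"obius transformations.
If $p=\infty$, then it is the angle at $q$ in the triangle $qrs$.
So a quadruple has three positive \emph{angles}, one for each partition, and their sum is $1$.

Next, we put five points into a normal form.

\begin{lemma}
\label{lem-five}
Five points of $\widehat{\mathbb{C}}$, no four of them on a circle, can be labeled $O,D,A,B,C$ so that the following holds.
If a M\"obius transformation sends one of $O$ and $D$ to $\infty$, then it sends the other one into the interior of the triangle formed by the images of $A$, $B$, and $C$.
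\end{lemma}

\begin{proof}
We view the points on the unit sphere in $\mathbb{R}^3$.
No four of them are coplanar, so their convex hull is a triangular bipyramid.
Let $O$ and $D$ be its two apexes.
Under the stereographic projection from $O$, the vertices of the convex hull of the four images correspond to the edges at $O$, which are $OA$, $OB$, and $OC$.
No three images are collinear, so the image of $D$ is an interior point.
The same argument applies to $D$.
\end{proof}

In the situation of Lemma~\ref{lem-five}, we send $O$ to $\infty$ and write
\begin{align*}
a&=\angle DAB, & b&=\angle DBC, & c&=\angle DCA,\\
a'&=\angle DAC, & b'&=\angle DBA, & c'&=\angle DCB.
\end{align*}
We call $(a,b,c;a',b',c')$ the \emph{pattern} of the labeled points.
By the trigonometric form of Ceva's theorem,
\begin{equation}
\label{eq-ceva}
\begin{gathered}
\sin(\pi a)\sin(\pi b)\sin(\pi c)=\sin(\pi a')\sin(\pi b')\sin(\pi c'),\\
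a+b+c+a'+b'+c'=1.
\end{gathered}
\end{equation}
The five quadruples among the points have the following angles:
\begin{equation}
\label{eq-angles}
\begin{aligned}
OABD&:\quad a,\quad b',\quad 1-a-b',\\
OBCD&:\quad b,\quad c',\quad 1-b-c',\\
OCAD&:\quad c,\quad a',\quad 1-c-a',\\
OABC&:\quad a+a',\quad b+b',\quad c+c',\\
DABC&:\quad b'+c,\quad c'+a,\quad a'+b.
\end{aligned}
\end{equation}
The first four rows are immediate.
For the last one, apply an inversion centered at $D$.
It preserves the rays from $D$ and exchanges the angles at $A$ and $B$ in the triangle $DAB$, and similarly in the triangles $DBC$ and $DCA$.

The rational solutions of~\eqref{eq-ceva} are given by the classification of Poonen and Rubinstein.

\begin{theorem}[{\cite[Theorem~4, Tables~3 and~4]{pr}}]
\label{thm-pr}
Up to permuting each of the two triples and exchanging the triples, every positive rational solution of~\eqref{eq-ceva} is of one of the following kinds.
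\begin{enumerate}[(i)]
\item It is \emph{trivial}, that is, the two triples coincide.
\item It belongs to one of the families
\begin{align*}
F_1&:\ (\tfrac16,\ t,\ \tfrac13-2t;\ \tfrac13+t,\ t,\ \tfrac16-t), && 0<t<\tfrac16,\\
F_2&:\ (\tfrac16,\ \tfrac12-3t,\ t;\ \tfrac16-t,\ 2t,\ \tfrac16+t), && 0<t<\tfrac16,\\
F_3&:\ (\tfrac16,\ \tfrac16-2t,\ 2t;\ \tfrac16-2t,\ t,\ \tfrac12+t), && 0<t<\tfrac1{12},\\
F_4&:\ (\tfrac13-4t,\ t,\ \tfrac13+t;\ \tfrac16-2t,\ 3t,\ \tfrac16+t), && 0<t<\tfrac1{12}.
\end{align*}
\item It is one of $65$ \emph{sporadic} solutions, each of which has common denominator $30$, $42$, $60$, $84$, $90$, $120$, or $210$.
\end{enumerate}
\end{theorem}

We say that five points are \emph{symmetric} if two of them are mirror images in the circle through the other three.
The following lemma counts the patterns with a prescribed small entry.

\begin{lemma}
\label{lem-patterns}
Let $0<\varepsilon<1/210$.
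For $x>0$, let $T(x)$ be the number of rational patterns of non-symmetric five-point sets in which $a=\varepsilon$, $b'=x$, and all entries are at least $\varepsilon$.
Then the following hold.
\begin{enumerate}[(i)]
\item $T(x)\leq22$ for every $x$, and $T(\varepsilon)\leq18$.
\item If $x\geq\frac12-\varepsilon$, then $T(x)=0$ unless $x=\frac7{12}-\frac\varepsilon2$.
\item $T(\frac5{12}-\frac\varepsilon2)+T(\frac7{12}-\frac\varepsilon2)\leq10$.
\end{enumerate}
\end{lemma}

\begin{proof}
We go through the three kinds of solutions in Theorem~\ref{thm-pr}.
No sporadic solution occurs, since all its entries are at least $1/210$.

In a trivial solution, $(a',b',c')$ is one of the six permutations of $(a,b,c)$, and $a+b+c=1/2$.
If $(a',b',c')=(c,a,b)$, then $D$ is the circumcenter of $ABC$, so $O$ and $D$ are mirror images in the circle through $A$, $B$, and $C$.
If $(a',b',c')=(a,c,b)$, then the triangle $ABC$ is isosceles with axis $AD$, so $B$ and $C$ are mirror images in the circle through $O$, $A$, and $D$.
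The other two transpositions are analogous.
Thus only the permutations $(a,b,c)$ and $(b,c,a)$ can come from non-symmetric sets.
For each of them, $a$ and $b'$ determine the pattern, and $a+b'<1/2$.
So the trivial solutions contribute at most $2$ to $T(x)$, and they contribute nothing if $x\geq\frac12-\varepsilon$.

It remains to consider the four families.
Table~\ref{tab-families} lists all ways in which $\varepsilon$ can be a smallest entry of a member of a family.
Its last column is the triple opposite to the chosen entry $\varepsilon$, so it equals $(a',b',c')$ up to order.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|l}
family & $t$ & triple of the entry $\varepsilon$ & opposite triple\\
\hline
$F_1$ & $\varepsilon$ & first & $\frac13+\varepsilon,\ \ \varepsilon,\ \ \frac16-\varepsilon$\\
$F_1$ & $\varepsilon$ & second & $\frac16,\ \ \varepsilon,\ \ \frac13-2\varepsilon$\\
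$F_1$ & $\frac16-\varepsilon$ & second & $\frac16,\ \ \frac16-\varepsilon,\ \ 2\varepsilon$\\
$F_2$ & $\varepsilon$ & first & $\frac16-\varepsilon,\ \ 2\varepsilon,\ \ \frac16+\varepsilon$\\
$F_2$ & $\frac16-\varepsilon$ & second & $\frac16,\ \ 3\varepsilon,\ \ \frac16-\varepsilon$\\
$F_3$ & $\varepsilon$ & second & $\frac16,\ \ \frac16-2\varepsilon,\ \ 2\varepsilon$\\
$F_3$ & $\frac1{12}-\frac\varepsilon2$ & first & $\varepsilon,\ \ \frac1{12}-\frac\varepsilon2,\ \ \frac7{12}-\frac\varepsilon2$\\
$F_3$ & $\frac1{12}-\frac\varepsilon2$ & second & $\frac16,\ \ \varepsilon,\ \ \frac16-\varepsilon$\\
$F_4$ & $\varepsilon$ & first & $\frac16-2\varepsilon,\ \ 3\varepsilon,\ \ \frac16+\varepsilon$\\
$F_4$ & $\frac1{12}-\frac\varepsilon2$ & second & $2\varepsilon,\ \ \frac1{12}-\frac\varepsilon2,\ \ \frac5{12}-\frac\varepsilon2$
\end{tabular}
\caption{The members of the four families with smallest entry $\varepsilon$.}
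\label{tab-families}
\end{table}

Each occurrence of $x$ in the last column gives at most four patterns, since we only have to order the pairs $\{b,c\}$ and $\{a',c'\}$.
As $\varepsilon<1/210$, different expressions in this column have different values.
No expression occurs more than five times, and $\varepsilon$ occurs four times.
Each of $\frac5{12}-\frac\varepsilon2$ and $\frac7{12}-\frac\varepsilon2$ occurs once, and the latter is the only value that is at least $\frac12-\varepsilon$.
Adding the contribution of the trivial solutions gives all three claims.
\end{proof}

We can now bound the size of a rational set that has a small angle.

\begin{lemma}
\label{lem-small}
Let $X\subset\widehat{\mathbb{C}}$ be a rational set with at most $22$ points on any circle.
If some quadruple in $X$ has an angle smaller than $1/210$, then $|X|\leq160$.
\end{lemma}

\begin{proof}
Let $\varepsilon<1/210$ be the smallest angle of any quadruple in $X$.
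We fix a quadruple $Q\subseteq X$ with angles $\varepsilon\leq\beta\leq\gamma$ and split $X\setminus Q$ into three sets.
The set $X_1$ consists of the points that lie on a circle through three points of $Q$.
The set $X_2$ consists of the remaining points $z$ for which $Q\cup\{z\}$ is symmetric, and $X_3$ contains the rest.
There are four circles through three points of $Q$, so
\[|X_1|\leq4\cdot(22-3)=76.\]

Let $z\in X_2$.
If $z$ is one of the two mirror images, then it is determined by the other one, which leaves at most four possibilities.
Otherwise, $Q=\{p,q,r,s\}$, where $p$ and $q$ are mirror images in the circle through $r$, $s$, and $z$.
After sending $r$ to $\infty$, this circle becomes the perpendicular bisector of $pq$.
Hence it is determined by $\{p,q\}$, and $\angle(rp\,|\,qs)=\angle(rq\,|\,ps)$.
The three angles of $Q$ are not all equal, so at most one partition of $Q$ into pairs can play the role of $\{p,q\},\{r,s\}$.
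This gives at most two circles, each with at most $20$ points of $X\setminus Q$.
Altogether, $|X_2|\leq44$, and $|X_2|\leq4$ if $\varepsilon$, $\beta$, and $\gamma$ are distinct.

Now let $z\in X_3$, and label $Q\cup\{z\}$ as in Lemma~\ref{lem-five}.
By~\eqref{eq-angles} and the choice of $\varepsilon$, all six entries of the pattern are at least $\varepsilon$.
The other nine angles in~\eqref{eq-angles} are sums of at least two entries, so they exceed $\varepsilon$.
Since $Q$ has the angle $\varepsilon$, it is one of the first three quadruples in~\eqref{eq-angles}.
After permuting the labels $A$, $B$, and $C$, we therefore have
\[Q=\{O,A,B,D\},\qquad C=z,\qquad a=\angle(OA\,|\,BD)=\varepsilon.\]
We call an ordering $(O,A,B,D)$ of $Q$ that arises in this way a \emph{frame} of $z$.
Its pattern is counted by $T(b')$, where $b'=\angle(OB\,|\,AD)$.
A frame and its pattern determine $z$, since they determine the rays from $A$ and from $B$ through~$z$.

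If $(O,A,B,D)$ is a frame of $z$, then so is $(D,B,A,O)$, by the symmetry between $O$ and $D$ in Lemma~\ref{lem-five}.
If also $b'=\varepsilon$, then $(O,B,A,D)$ and $(D,A,B,O)$ are frames of $z$ as well.
Moreover, each choice of the two partitions $OA\,|\,BD$ and $OB\,|\,AD$ of $Q$ comes from exactly four orderings.
We count the pairs formed by a point of $X_3$ and one of its frames, distinguishing three cases.

First, assume that $\varepsilon<\beta<\gamma$.
There are four orderings with $(a,b')=(\varepsilon,\beta)$ and four with $(a,b')=(\varepsilon,\gamma)$, so $2|X_3|\leq4(T(\beta)+T(\gamma))$.
We have $\gamma>\frac12-\varepsilon$.
By Lemma~\ref{lem-patterns}, either $T(\gamma)=0$, or $\gamma=\frac7{12}-\frac\varepsilon2$ and thus $\beta=\frac5{12}-\frac\varepsilon2$.
In both situations, $T(\beta)+T(\gamma)\leq22$.
Hence $|X_3|\leq44$ and $|X_2|+|X_3|\leq48$.

Second, assume that $\varepsilon=\beta$.
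Then $\gamma=1-2\varepsilon$ and $T(\gamma)=0$, so every frame has $b'=\varepsilon$.
There are eight such orderings, and every point of $X_3$ has at least four frames.
Thus $4|X_3|\leq8T(\varepsilon)\leq144$, which gives $|X_3|\leq36$ and $|X_2|+|X_3|\leq80$.

Finally, assume that $\beta=\gamma=(1-\varepsilon)/2$.
Then $T(\beta)=0$, so $X_3$ is empty and $|X_2|+|X_3|\leq44$.

In every case, we obtain $|X|\leq4+76+80=160$.
\end{proof}

To find a small angle, we use the weak Dirac theorem in the form that Han~\cite{han} derived from an inequality of Langer~\cite{langer}; see also de Zeeuw~\cite[Corollary~1.2]{dz}.

\begin{theorem}[\cite{han}]
\label{thm-han}
Every non-collinear set of $n$ points in the plane contains a point that lies on at least $(n+3)/3$ lines spanned by the set.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose for contradiction that $P$ is a non-standard rational-angled set of at least $628$ points, and let $X=P\cup\{\infty\}$.
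By Lemma~\ref{lem-circle}, every circle contains at most $22$ points of $X$.

The set $P$ is not collinear, so by Theorem~\ref{thm-han} some point $q\in P$ lies on at least $211$ lines spanned by $P$.
Two of these lines meet at an angle $\alpha\leq1/211$.
Choose points $r,s\in P\setminus\{q\}$, one on each of the two lines.
The angle at $q$ in the triangle $qrs$ is $\alpha$ or $1-\alpha$, and in the latter case the other two angles are smaller than $\alpha$.
So the quadruple $\{\infty,q,r,s\}$ has an angle smaller than $1/210$.
Lemma~\ref{lem-small} now gives $|X|\leq160$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-problem}]
In a solution of Problem~\ref{prob-main}, we have $|a_i-a_j|=|d_i-d_j|$ for all $i$ and $j$.
Thus the map $a_i\mapsto d_i$ extends to an isometry of the plane, which has the form $z\mapsto uz+c$ or $z\mapsto u\bar z+c$ with $|u|=1$.

For a map of the first form, all the quotients equal $1/u$, which gives~(i).
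For a map of the second form, the condition says that $u(\bar a_i-\bar a_j)/(a_i-a_j)$ is a root of unity for all $i\neq j$.
This holds if and only if it holds for $(i,j)=(0,1)$ and the set $\{a_0,\dots,a_r\}$ is rational-angled.
By Theorem~\ref{thm-main}, this is equivalent to~(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm-finite}}

We use the familiar fact that a Galois automorphism turns an angle with a large denominator into a small angle.

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Let $P$ be a non-standard rational-angled set of at least $160$ points.
After a similarity, we may assume that $0,1\in P$.
Then
\[\omega_{pq}=\frac{p-q}{\bar p-\bar q}\]
is a root of unity for all distinct $p,q\in P$.
Let $K$ be the cyclotomic field generated by these roots of unity.

We first show that $P\subset K$.
If $p\in P$ is not real, then $\omega_{p0}\neq\omega_{p1}$, and the linear equations $p=\omega_{p0}\bar p$ and $p-1=\omega_{p1}(\bar p-1)$ give $p\in K$.
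Such a point $p$ exists, as $P$ is not collinear.
If $q\in P$ is real, then $\omega_{pq}\neq1$, and the equation $p-q=\omega_{pq}(\bar p-q)$ gives $q\in K$.

Suppose for contradiction that an angle $\angle rqs$ in $P$ has denominator $N>210$.
Then $\omega_{qr}/\omega_{qs}$ is a primitive $N$th root of unity, so some automorphism $\sigma$ of $K$ maps it to $e^{2\pi i/N}$.
Since $K$ is abelian over $\mathbb{Q}$, the map $\sigma$ commutes with complex conjugation.
Therefore $\sigma(P)$ is rational-angled.
The lines from $\sigma(q)$ to $\sigma(r)$ and to $\sigma(s)$ meet at the angle $\pi/N$, so the triangle formed by these three points has an angle of at most $\pi/N<\pi/210$.

Four points lie on a circle exactly when their cross-ratio is real, and $\sigma$ preserves this property in both directions.
By Lemma~\ref{lem-circle} applied to $P$, every circle thus contains at most $22$ points of $\sigma(P)\cup\{\infty\}$.
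Lemma~\ref{lem-small} gives $|P|+1\leq160$, a contradiction.

For the second claim, note that each $\omega_{pq}$ is a product of at most two numbers of the form $e^{\pm2i\alpha}$, where $\alpha$ is an angle in $P$.
Hence all $\omega_{pq}$ belong to a fixed finite set.
The equations above then confine all points of $P$ to a fixed finite subset of $\mathbb{C}$.
\end{proof}

\section{Proof of Theorem~\ref{thm-examples}}

Both constructions start from several concurrent diagonals of a regular polygon.

\begin{lemma}
\label{lem-construction}
Let $w$ be a point with $0<|w|<1$ and with a rational argument.
Suppose that $w$ lies on $k\geq3$ chords of the unit circle whose endpoints are roots of unity, and let $Z$ be the set of these $2k$ endpoints.
Then $Z\cup\{0,w,1/\bar w\}$ is a non-standard rational-angled set of $2k+3$ points.
\end{lemma}

\begin{proof}
We check that the difference of any two of the points has a rational argument.
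This is clear within $Z\cup\{0\}$ and within $\{0,w,1/\bar w\}$.
For $z\in Z$, the difference $z-w$ is parallel to a chord between two roots of unity, so its argument is rational.
The same then holds for
\[z-\frac1{\bar w}=\frac{z(\bar w-\bar z)}{\bar w}.\]

The set has at least six points on the unit circle and three points off it.
Thus no circle contains all but one of its points and no line contains all but two, so the set is not standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-examples}]
By Poonen and Rubinstein~\cite{pr}, exactly $30$ interior points of the regular $30$-gon lie on exactly seven diagonals.
These points are distinct from the center and are permuted by the dihedral group of order $60$.
Hence each of them is fixed by a reflection.
If the vertices are the $30$th roots of unity, then each of these points has a rational argument, and Lemma~\ref{lem-construction} with $k=7$ gives a set of $17$ points.

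For the infinite family, let $\varphi=\pi/m$ with an integer $m\geq7$, and put
\[w=-\frac1{2\cos\varphi}\in(-1,0).\]
The line through $e^{i\theta}$ and $e^{-i\theta'}$ meets the real axis at
\[\frac{\cos((\theta+\theta')/2)}{\cos((\theta-\theta')/2)}.\]
This number equals $w$ both for $(\theta,\theta')=(2\pi/3-\varphi,\,2\pi/3+\varphi)$ and for $(\theta,\theta')=(3\varphi,\,\pi-\varphi)$.
Since
\[0<3\varphi<\frac{2\pi}3-\varphi<\frac{2\pi}3+\varphi<\pi-\varphi<\pi,\]
these two chords, their complex conjugates, and the chord from $-1$ to $1$ are five distinct chords through $w$.
Lemma~\ref{lem-construction} with $k=5$ gives a set of $13$ points.
This set contains the inscribed angle $3\varphi/2$, which tends to $0$ as $m$ grows, so we obtain infinitely many similarity classes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs}
F.~Beukers and C.~J. Smyth.
Cyclotomic points on curves.
In \emph{Number Theory for the Millennium I}, pages 67--85. A K Peters, 2002.

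\bibitem{bol}
G.~Bol.
Beantwoording van prijsvraag no.~17.
\emph{Nieuw Arch. Wisk.}, 18:14--66, 1936.

\bibitem{cj}
J.~H. Conway and A.~J. Jones.
Trigonometric diophantine equations (On vanishing sums of roots of unity).
\emph{Acta Arith.}, 30:229--240, 1976.

\bibitem{dvz}
R.~Dvornicich, F.~Veneziano, and U.~Zannier.
Classification of rational angles in plane lattices.
\emph{Bull. Amer. Math. Soc.}, 59:191--226, 2022.

\bibitem{han}
Z.~Han.
A note on the weak Dirac conjecture.
\emph{Electron. J. Combin.}, 24(1):P1.63, 2017.

\bibitem{kkpr}
K.~S. Kedlaya, A.~Kolpakov, B.~Poonen, and M.~Rubinstein.
Space vectors forming rational angles.
arXiv:2011.14232, 2020.

\bibitem{langer}
A.~Langer.
Logarithmic orbifold Euler numbers of surfaces with applications.
\emph{Proc. London Math. Soc.}, 86:358--396, 2003.

\bibitem{langley}
E.~M. Langley.
Problem 644.
\emph{Math. Gaz.}, 11:173, 1922.

\bibitem{pr}
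B.~Poonen and M.~Rubinstein.
The number of intersection points made by the diagonals of a regular polygon.
\emph{SIAM J. Discrete Math.}, 11:135--156, 1998.

\bibitem{rigby}
J.~F. Rigby.
Adventitious quadrangles: a geometrical approach.
\emph{Math. Gaz.}, 62:183--191, 1978.

\bibitem{survey}
When is the general projection of a finite set of points a complete intersection?
arXiv:2612.14960, 2026.

\bibitem{dz}
F.~de Zeeuw.
Spanned lines and Langer's inequality.
arXiv:1802.08015, 2018.

\end{thebibliography}

\end{document}
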